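\documentclass[twocolumn,aps,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{Crosstalk-free measurement of spatial modes of photons at dimension-independent efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Information encoded in the transverse structure of a photon must be read out both accurately and efficiently. The simplest detector, a programmable phase screen followed by a single-mode fibre, has had to trade one against the other. Intensity flattening reaches a visibility near 99\% at an efficiency of a few percent, which drops as the dimension $d$ grows. Here we prove that one programmable screen can have exactly zero crosstalk at an efficiency that does not vanish with $d$. With only a pair of cylindrical lenses added, we give phase patterns that select one radial Laguerre-Gauss mode and reject all other radial modes, with a mean efficiency above 2.8\% for every $d$. Rotationally symmetric lenses allow only $O(\log d/d)$ for this task. With one fixed diffuser instead, every superposition of azimuthal and radial modes in a given finite-dimensional space can be measured without crosstalk at an efficiency arbitrarily close to $\pi/4\approx78.5\%$. We also find the best worst-case efficiency that any fixed optics can provide. It equals $8/9$ for qubits and tends to $\pi/4$, so the diffuser is optimal in high dimensions.
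\end{abstract}

\maketitle

\section{Introduction}

The transverse profile of a photon spans a Hilbert space of unlimited dimension. States encoded in it can carry several bits each and withstand more noise than polarization qubits, which makes them attractive for quantum key distribution (QKD) and entanglement experiments~\cite{cerf,erhard}. The usual basis is that of the Laguerre-Gauss (LG) modes, with azimuthal index $\ell$ and radial index $p$~\cite{allen}. Any superposition of them can be prepared on a spatial light modulator (SLM) by amplitude masking~\cite{bolduc}. Since loss is harmless at an attenuated source but costly at a receiver, detection is the harder problem.

In \emph{phase flattening}, a hologram cancels the phase of the chosen mode, which then couples to a single-mode fibre (SMF)~\cite{mair}. This separates values of $\ell$ but confuses values of $p$~\cite{qassim}. Bouchard \emph{et al.}~\cite{bouchard} addressed the problem with \emph{intensity flattening}, which combines amplitude masking with an enlarged fibre mode. They measured a visibility of 98.3\% at a mean efficiency of 3.2\% for eight radial modes, and calculated an efficiency of 2.5\% for ten modes at 99\% visibility. Higher visibilities and higher dimensions both cost further light.

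Later work has mostly recovered this light by adding planes. Filters with two~\cite{choudhary} or three~\cite{hiekkamaki} screens are efficient, but all screens are optimized numerically and reprogrammed for each state. Seven planes sort hundreds of modes in one fixed basis~\cite{fontaine}. A recent single-plane sorter has almost no crosstalk, with a transmission that falls as $1/d$~\cite{cohen}. Sorting with one SLM and a strongly scattering medium is flexible but very lossy~\cite{fickler}. To our knowledge, no scheme with one programmable screen has been shown to combine zero crosstalk with an efficiency that survives at large $d$.

Here we give two such schemes, one for radial modes and one for arbitrary states, and we determine the efficiency limit of any filter with one programmable screen. The common idea is to let fixed optics flatten the intensity of the \emph{signal}, and to cancel the crosstalk with the phase of the hologram. The work is theoretical, and the longer proofs are in the Supplementary Material.

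\section{Theory}

We consider scalar, monochromatic, paraxial fields in a mode space $S$ of dimension $d$. Fixed passive optics, described by a linear map $U$ with $\|U\phi\|\le\|\phi\|$, carry the input $\phi\in S$ to a screen of transmission $t(\mathbf r)$, where $|t|\le1$. The screen is passed once and has unlimited resolution. Let $g$ be the normalized fibre mode propagated backwards to the screen. The detection amplitude is
\begin{equation}
A(\phi)=\int t\,g\,U\phi\;\mathrm d^2r .
\end{equation}
We say that $t$ \emph{projects exactly} onto a unit vector $\psi$ with efficiency $\eta$ if
\begin{equation}
A(\phi)=\sqrt\eta\,\langle\psi|\phi\rangle\quad\text{for all }\phi\in S .
\label{eq:exact}
\end{equation}
Exact projections onto the states of a basis give a diagonal crosstalk matrix $C$, so that the visibility $V=\sum_iC_{ii}/\sum_{ij}C_{ij}$ equals one.

Intensity flattening takes $t\propto\psi^*$ and approaches Eq.~(\ref{eq:exact}) as $g$ becomes infinitely wide, where $\eta$ vanishes. No such limit is needed. Define
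\begin{equation}
J(\phi)=\int|g\,U\phi|\,\mathrm d^2r\le\|\phi\| ,
\end{equation}
which is the amplitude obtained by phase flattening $\phi$.

\textbf{Result 1.} \emph{The largest efficiency of an exact projection onto $\psi$ is}
\begin{equation}
\eta^\star(\psi)=\min\left\{J(\phi)^2:\ \phi\in S,\ \langle\psi|\phi\rangle=1\right\}.
\label{eq:dual}
\end{equation}
\emph{Every efficiency up to this value is reached with $|t|=1$.}

This is the classical duality of the $L$-problem of moments~\cite{krein}, and related bounds are used for diffractive elements~\cite{wyrowski,romero}. The optimal hologram flattens the phase of the minimizer in Eq.~(\ref{eq:dual}), that is, of $\psi$ plus an admixture of the states to be rejected. In the unmodified setup of Ref.~\cite{bouchard}, $J$ is a norm, so $V=1$ is already possible at any finite waist.

Every $\phi$ allowed in Eq.~(\ref{eq:dual}) has $\|\phi\|\ge1$, and $\phi=\psi$ is allowed. Hence
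\begin{equation}
\min_{\|\psi\|=1}\eta^\star(\psi)=\min_{\|\phi\|=1}J(\phi)^2 .
\label{eq:worst}
\end{equation}
Removing the crosstalk therefore costs nothing in worst-case efficiency. What remains is to choose $U$ well.

\section{Proposed setup}

We keep the SLM, telescope and SMF of Ref.~\cite{bouchard}, and place one of two fixed front ends before the SLM. The first is a cylindrical-lens mode converter~\cite{beijersbergen}, so that the SLM remains the only phase screen. The second is a static phase plate followed by a Fourier lens. In both cases only the hologram changes from one measurement to the next.

Lengths are scaled so that the fundamental mode is proportional to $e^{-r^2/2}$. Wavefront curvature is absorbed into $t$. For the lens systems, $\sqrt W$ denotes the ratio of the fibre waist to the mode waist on the screen. Thus $g=g_0(x)g_0(y)$, with $g_0(x)=(\pi W)^{-1/4}e^{-x^2/2W}$.

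\section{Radial modes}

We first ask for holograms that detect the mode $(\ell,p)=(0,p)$ with efficiency $\eta_p$ and reject \emph{all} other modes with $\ell=0$, of whatever order. The figure of merit is the mean $\bar\eta$ of $\eta_0,\dots,\eta_{d-1}$ at a common fibre waist.

\textbf{Result 2.} \emph{With rotationally symmetric lenses and an on-axis fibre, any such holograms obey}
\begin{equation}
\bar\eta\le\frac{2+\ln3d}{d}.
\label{eq:round}
\end{equation}
\emph{With a cylindrical-lens converter and $W=d\ge2$, the phase patterns of Eq.~(\ref{eq:holo}) below achieve}
\begin{equation}
\bar\eta\ge\frac{\pi}{64}\Big(1-\frac3{e^{2}}-\frac1d\Big)+\frac{2}{d(d+1)}>2.8\% .
\label{eq:cyl}
\end{equation}

The obstacle behind Eq.~(\ref{eq:round}) is the central spot of the radial modes, whose height stays fixed while the beam area grows with $p$. The converter removes this spot. Up to a phase, it maps the mode $(0,q)$ to $h_q(x)h_q(y)$, where $h_q=(\kappa_qx^q+\cdots)e^{-x^2/2}$ is the normalized Hermite function~\cite{beijersbergen}. The index now appears twice, so the two axes can share the work. We use $x$ to reject $q>p$ and $y$ to reject $q<p$.

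Among real monic polynomials of degree $p$, let $P$ and $Q$ attain
\begin{align}
m_p&=\min_P\,\sup_x|P(x)|e^{-x^2},\\
M_p&=\min_Q\int|Q(x)|e^{-x^2}\mathrm dx .
\end{align}
By symmetrizing, we may give both the parity $(-1)^p$. Varying the lower coefficients of $Q$ yields the familiar orthogonality relation of best $L^1$ approximation,
\begin{equation}
\int x^k\sgn Q(x)\,e^{-x^2}\mathrm dx=M_p\,\delta_{kp},\quad 0\le k\le p .
\label{eq:markov}
\end{equation}
For $W>1$, put $a_\pm=(1\pm1/W)/2$ and
\begin{align}
t_1(x)&=P(\sqrt{a_-}\,x)\,e^{-a_-x^2}/m_p,\\
t_2(y)&=\sgn Q(\sqrt{a_+}\,y).
\end{align}
Both functions are bounded by one. The hologram is the pure phase
\begin{equation}
t(x,y)=\exp\big\{i\sgn(x)\arccos[t_1(x)t_2(y)]\big\},
\label{eq:holo}
\end{equation}
a form of double-phase encoding~\cite{hsueh}.

The imaginary part of $t$ is odd under $(x,y)\to(-x,-y)$, whereas $g\,h_q(x)h_q(y)$ is even, so it does not contribute. The amplitude for mode $q$ is therefore $X_qY_q$, with $X_q=\int t_1g_0h_q$ and $Y_q=\int t_2g_0h_q$.

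The function $t_1g_0$ is a polynomial of degree $p$ times $e^{-x^2/2}$, so $X_q=0$ for $q>p$. The function $g_0h_q$ is a polynomial of degree $q$ times $e^{-a_+y^2}$, so Eq.~(\ref{eq:markov}) gives $Y_q=0$ for $q<p$. Only $q=p$ survives, and the leading coefficients give
\begin{equation}
X_p=\frac{a_-^{p/2}}{(\pi W)^{1/4}\kappa_pm_p},\qquad
Y_p=\frac{\kappa_pM_p}{(\pi W)^{1/4}a_+^{(p+1)/2}} .
\end{equation}
With $\mu=a_-/a_+=(W-1)/(W+1)$, the efficiency is exactly
\begin{equation}
\eta_p=\frac{(1-\mu)\mu^p}{\pi}\Big(\frac{M_p}{m_p}\Big)^2 .
\label{eq:etap}
\end{equation}

We have $(M_0/m_0)^2=\pi$, and we prove in the Supplementary Material that
\begin{equation}
(M_p/m_p)^2\ge\pi^2p/32\qquad(p\ge1).
\label{eq:ratio}
\end{equation}
For $W=d$ we have $\eta_0=2/(d+1)$ and $\mu^d\le e^{-2}$, so that
\begin{align}
\sum_{p<d}p(1-\mu)\mu^p&=\frac{d-1}2(1-\mu^d)-d\mu^d\nonumber\\
&\ge\frac d2\Big(1-\frac3{e^2}-\frac1d\Big).
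\end{align}
This gives the first inequality in Eq.~(\ref{eq:cyl}). The second follows from $2/[d(d+1)]\ge1/d^2$ and $1/d^2-\pi/(64d)\ge-(\pi/128)^2$.

At $d=8$ and $d=10$, Eq.~(\ref{eq:cyl}) guarantees 5.0\% and 4.2\% with no crosstalk, against 3.2\% and 2.5\% for intensity flattening. These guarantees are conservative. For instance, $(M_1/m_1)^2=2e$, far above the bound in Eq.~(\ref{eq:ratio}). The efficiency depends on the mode, as it does in Ref.~\cite{bouchard}, but the mean is not carried by a few low orders: since $\mu^{d-1}\ge e^{-2}$, every mode has $\eta_p\ge\pi p/[16e^2(d+1)]$.

\section{Full-field modes}

We now admit both indices and arbitrary superpositions. By Eq.~(\ref{eq:worst}), we need fixed optics that spread \emph{every} state of $S$ over the fibre mode. A diffuser does this by turning each state into a speckle pattern with the same envelope.

The plate consists of square cells of side $\Delta$. Cell $j$, with corner $\mathbf r_j$, imprints the phase
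\begin{equation}
\theta_j+\chi\big((\mathbf r-\mathbf r_j)/\Delta\big).
\end{equation}
The offsets $\theta_j$ are independent and uniform on $[0,2\pi)$. They are drawn once and are then known. The profile $\chi$ is common to all cells. Let $\hat u$ be the normalized far field of one cell, and let
\begin{equation}
\Omega=\int|g\,\hat u|
\end{equation}
be its overlap in modulus with the Gaussian fibre mode. We scale the fibre waist as $1/\Delta$, so that $\Omega$ does not depend on $\Delta$. Flat cells give $\Omega\ge0.89$, and suitably curved cells bring $\Omega$ arbitrarily close to one.

\textbf{Result 3.} \emph{For every finite-dimensional $S$ and every $0<\varepsilon<\pi/4$, there are a fixed plate and a fibre waist with which a phase-only hologram projects exactly onto any chosen state of $S$ with efficiency $\pi/4-\varepsilon$.}

\emph{Quantitatively, let $S$ be spanned by the $d=N(N+1)/2$ LG modes with $2p+|\ell|+1\le N$. Let $0<\zeta<1$, $0<\delta<\sqrt\pi\,\Omega/6$, and}
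\begin{equation}
\Delta^2\le\frac{\delta^2}{4\pi N\,[\,2d\ln(3/\delta)+\ln(1/\zeta)\,]} .
\label{eq:cell}
\end{equation}
\emph{Then, with probability at least $1-\zeta$ over the plate, all unit vectors $\psi\in S$ simultaneously satisfy}
\begin{equation}
\eta^\star(\psi)\ge\Big(\frac{\sqrt\pi}{2}\,\Omega-3\delta\Big)^2 .
\label{eq:plate}
\end{equation}

One plate thus serves the LG and Hermite-Gauss bases up to order $N$, and all other bases of the same space. Even flat cells allow an efficiency of 62\% once they are small enough.

The factor $\pi/4$ is well known from phase-only focusing through scattering media, where it describes the average intensity at one target~\cite{vellekoop}. In radio engineering, phases alone are known to make interference arbitrarily small in large random channels~\cite{mohammed}. Our proof follows the construction of nearly Euclidean subspaces of $L^1$ by concentration of measure~\cite{flm}. Result 3 adds that the rejection is exact, that the guarantee covers all states at once, and that one thin plate and a Gaussian fibre mode suffice.

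The beam covers an area of order $N$, so Eq.~(\ref{eq:cell}) asks for $O(d^2\delta^{-2}\log(1/\delta))$ illuminated cells at fixed $\zeta$. We do not claim that this count is sharp. With its present constants it exceeds what current SLMs resolve. For a given plate and modulator, the efficiency should be found from the convex problem in Eq.~(\ref{eq:dual}), whose pixelated form is given in the Supplementary Material.

\begin{table*}
\centering
\begin{tabular}{lclcl}
\hline\hline
Method & Programmable planes & States & Visibility & Efficiency\\
\hline
Intensity flattening~\cite{bouchard}, experiment & 1 & radial, $d=8$ & 98.3\% & 3.2\% (mean)\\
Intensity flattening~\cite{bouchard}, calculation & 1 & radial, $d=10$ & 99\% & 2.5\%\\
Phase retrieval~\cite{choudhary}, calculation & 2 & radial, $d=4$ & $\approx99\%$ & 81--99\%\\
Mode conversion~\cite{hiekkamaki}, experiment & 3 & full field, $d=9$ & 95.5\% & 55--72\% (25\% with SLM loss)\\
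\hline
Cylindrical lenses, Result 2 & 1 & radial, any $d$ & 100\% & $>2.8\%$ (mean)\\
Fixed diffuser, Result 3 & 1 & all states, any $d$ & 100\% & $\pi/4-\varepsilon$\\
Best fixed optics, Result 4 & 1 & all states, any $d$ & 100\% & $\eta^{\rm max}_d\to\pi/4$\\
\hline\hline
\end{tabular}
\caption{\textbf{Comparison of mode filters.} The last three rows are proved for ideal components, whereas the experimental rows include real imperfections.}
\label{tab}
\end{table*}

\section{High-dimensional state tomography}

Tomography and QKD use several mutually unbiased bases, and they are biased if the efficiency depends on the state being measured. With Results 1 and 3, all projectors can be given the same efficiency $\eta$. The click probability for a state $\hat\rho$ on $S$ is then $\eta\langle\psi|\hat\rho|\psi\rangle$, so direct inversion of the data needs no correction for crosstalk or mode-dependent loss. Likewise, the detector adds no errors to a high-dimensional BB84 protocol, and the ideal key rate is $\log_2d$ bits per sifted detection~\cite{cerf}.

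Could a more elaborate front end push this common efficiency to one? Write $B_n=\binom{2n}{n}4^{-n}$, and recall the Wallis inequalities~\cite{kazarinoff}
\begin{equation}
\pi(n+\tfrac14)\le B_n^{-2}\le\pi(n+\tfrac12).
\label{eq:wallis}
\end{equation}

\textbf{Result 4.} \emph{For any fixed passive optics before and after one programmable screen, and any single-mode detector, some state of $S$ cannot be detected with efficiency above}
\begin{equation}
\eta_d^{\rm max}=\frac1{4dB_d^2}\le\frac\pi4\Big(1+\frac1{2d}\Big),
\label{eq:limit}
\end{equation}
\emph{even if crosstalk is tolerated. Conversely, there is a lossless $U$ for which every state has an exact projection with efficiency $\eta_d^{\rm max}$.}

To see this, note that the optics after the screen only determine a function $g$ with $\|g\|\le1$. For a uniformly random unit vector $\psi\in S$ and a fixed unit vector $v$,
\begin{equation}
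\gamma_d:=\mathbb E\,|\langle v|\psi\rangle|=\frac{\Gamma(3/2)\Gamma(d)}{\Gamma(d+1/2)}=\frac1{2dB_d}.
\end{equation}
The same average fixes the 1-summing norm of a Hilbert space~\cite{gordon}. Take an orthonormal basis $\{\phi_i\}$ of $S$ and put $K=\sum_i|U\phi_i|^2$. At each point, $\mathbb E|U\psi|=\gamma_d\sqrt K$. Since $\int K\le d$, the Cauchy--Schwarz inequality gives
\begin{equation}
\mathbb E\,J(\psi)=\gamma_d\int|g|\sqrt K\le\gamma_d\sqrt d .
\end{equation}
Some state therefore has $J(\psi)^2\le d\gamma_d^2=\eta_d^{\rm max}$, and $|A(\psi)|\le J(\psi)$ for every hologram.

For the converse, take a normalized Gaussian $g$ and a measurable map $\mathbf r\mapsto v(\mathbf r)$ that sends the probability measure $|g|^2\mathrm d^2r$ to the uniform measure on the unit sphere of $S$. Then $U\phi=\sqrt d\,g^*\langle v(\mathbf r)|\phi\rangle$ is an isometry, and $J(\phi)=\gamma_d\sqrt d\,\|\phi\|$. Equation~(\ref{eq:worst}) completes the proof. This $U$ is a general linear transformation, and we do not claim that one thin plate realizes it.

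The limit is $8/9$ for a qubit. For the 55-dimensional space of Ref.~\cite{bouchard} it is below 79.3\%, less than one percentage point above what the diffuser approaches.

Table~\ref{tab} compares our results with earlier filters. With lossless modulators, several programmable planes can exceed Eq.~(\ref{eq:limit}). Real modulators lose light on each pass, about 25\% in Ref.~\cite{hiekkamaki}. At that level, two and three passes cannot deliver more than about 56\% and 42\%. One pass at efficiency $\pi/4$ would deliver 59\%, provided that the plate is lossless and the speckle is resolved.

\section{Conclusion}

We have shown that a mode filter with one programmable screen need not trade visibility against efficiency, nor lose its efficiency in high dimensions. For radial modes, cylindrical lenses are enough to obtain zero crosstalk at a mean efficiency bounded below for all $d$, which rotationally symmetric lenses cannot do. For arbitrary states, one additional static plate gives zero crosstalk at an efficiency approaching $\pi/4$, and no fixed optics can guarantee more as $d$ grows.

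These statements concern ideal components and inputs within the chosen mode space. In particular, the holograms of Result 2 are not designed to reject modes with $\ell\ne0$. Like other filters, ours test one outcome at a time. The best constant in Result 2 and the smallest plate that suffices in Result 3 remain open, and an experimental test of both schemes is the natural next step.

\section*{Supplementary Material}

\subsection*{A. Proof of Result 1}

If Eq.~(\ref{eq:exact}) holds and $\langle\psi|\phi\rangle=1$, then $\sqrt\eta=A(\phi)\le J(\phi)$. Hence $\eta\le\eta^\star$.

Conversely, let $\eta\le\eta^\star$. By homogeneity, $\sqrt\eta\,|\langle\psi|\phi\rangle|\le J(\phi)$ on $S$. Thus $gU\phi\mapsto\sqrt\eta\,\langle\psi|\phi\rangle$ is a well-defined linear functional of norm at most one on a subspace of $L^1$. By the Hahn--Banach theorem it is represented by a function $t$ with $|t|\le1$.

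To make $t$ a pure phase we use Lindenstrauss's argument~\cite{lindenstrauss}. The solutions $t$ form a nonempty, convex, weak-$*$ compact set, which has an extreme point. Suppose this point had $|t|\le1-c$, with $c>0$, on a set of positive measure. Bounded functions supported on that set form an infinite-dimensional space. Some nonzero $f$ among them, with $|f|\le c$, would satisfy the $d$ conditions $\int fgU\phi_i=0$. Both $t\pm f$ would be solutions, contradicting extremality. So $|t|=1$ almost everywhere.

Suppose instead that $t$ is constant on pixels, with any value in the unit disk, as under ideal amplitude masking. The same duality then holds with $J(\phi)$ replaced by $\sum_{\rm pixels}|\int_{\rm pixel}gU\phi|$. As the pixels shrink and cover the plane, this tends to $J(\phi)$, uniformly on the unit sphere of $S$. Finally, by Bessel's inequality, an error $\delta t$ in a hologram produces a total detection probability of at most $\|g\,\delta t\|^2$ over any orthonormal set of rejected states.

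\subsection*{B. Proof of Eq.~(\ref{eq:round})}

Rotationally symmetric lenses only rescale LG modes and add curvature and Gouy phases. In the variable $\xi=r^2$, the radial modes are $\psi_p=e^{-\xi/2}L_p(\xi)$, an orthonormal basis of $L^2(0,\infty)$. The fibre mode is $g=W^{-1/2}e^{-\xi/2W}$. Only the azimuthal average $\bar t$ of the hologram matters. By completeness, rejecting all other radial modes forces $\bar tg$ to be a multiple of $\psi_p$, so
\begin{equation}
\eta_p\,\psi_p(\xi)^2\le W^{-1}e^{-\xi/W}\quad\text{for all }\xi\ge0 .
\label{eq:point}
\end{equation}
Setting $\xi=0$ gives $\eta_p\le1/W$.

The three-term recurrence for $L_p$ shows that, under the density $\psi_p^2$, the variable $\xi-p$ has mean $p+1$ and second moment $2(p+1)^2+p^2\le3(p+1)^2$. The Cauchy--Schwarz inequality then gives $\int_p^\infty\psi_p^2\ge1/3$. Integrating Eq.~(\ref{eq:point}) over $\xi>p$ yields $\eta_p\le3e^{-p/W}$.

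If $W<1$, Eq.~(\ref{eq:point}) at large $\xi$ forces $\eta_p=0$. If $W\ge d$, then $\sum_{p<d}\eta_p\le1$. Otherwise,
\begin{align}
\sum_p\eta_p&\le\frac1W+\int_0^\infty\min\Big(\frac1W,3e^{-x/W}\Big)\mathrm dx\nonumber\\
&=\frac1W+1+\ln3W\le2+\ln3d .
\end{align}

\subsection*{C. Proof of Eq.~(\ref{eq:ratio})}

\emph{Lower bound on $M_p$.} Put $x=R\cos\vartheta$ with $\vartheta$ uniform on $[0,\pi]$. For every complex $z$, the average of $\ln|x-z|$ is at least $\ln(R/2)$. The averages of $\ln\sin\vartheta$ and $x^2$ are $-\ln2$ and $R^2/2$. As in Szeg\H{o}'s inequality~\cite{szego}, Jensen's inequality gives, for monic $Q$ of degree $p$,
\begin{align}
\int_{-R}^R|Q|e^{-x^2}\mathrm dx&=\pi R\;\mathbb E\big[|Q|e^{-x^2}\sin\vartheta\big]\nonumber\\
&\ge\pi(R/2)^{p+1}e^{-R^2/2}.
\end{align}
Choosing $R^2=p+1$,
\begin{equation}
M_p^2\ge\pi^2\Big(\frac{p+1}{4e}\Big)^{p+1}.
\label{eq:M}
\end{equation}

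\emph{Upper bound on $m_p$.} Let $n=p-1$. The function $-h_n'(\sqrt2x)/(2^{p/2}\kappa_n)$ is a monic polynomial of degree $p$ times $e^{-x^2}$, where $\kappa_n^2=2^n/(n!\sqrt\pi)$. Following Sonin's method~\cite{szego}, define
\begin{equation}
E(s)=h_n'(s)^2+(2n+1-s^2)\,h_n(s)^2 .
\end{equation}
The equation $h_n''=(s^2-2n-1)h_n$ gives $E'=-2sh_n^2$, so $E\le E(0)$. At a maximum of $|h_n'|$ we have $h_n''=0$, and therefore $h_n'^2=E$. Hence $\sup h_n'^2\le E(0)$, and
\begin{equation}
m_p^2\le2^{1-2p}(p-1)!\,\sqrt\pi\,E(0).
\end{equation}

The values of the Hermite functions at the origin give $\sqrt\pi E(0)=(4j+1)B_j$ for $n=2j$, and $\sqrt\pi E(0)=(4j+2)B_j$ for $n=2j+1$. By Eq.~(\ref{eq:wallis}) and $(4j+2)^2\le(4j+1)(4j+4)$, both are at most $2\sqrt{2p/\pi}$. Stirling's bound $(p-1)!\le\sqrt{2\pi/p}\,(p/e)^pe^{1/(12p)}$ now yields
\begin{equation}
m_p^2\le8\Big(\frac p{4e}\Big)^pe^{1/(12p)} .
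\label{eq:m}
\end{equation}

Dividing Eq.~(\ref{eq:M}) by Eq.~(\ref{eq:m}),
\begin{equation}
\frac{M_p^2}{m_p^2}\ge\frac{\pi^2p}{32}\Big(1+\frac1p\Big)^{p+1}e^{-1-1/(12p)}\ge\frac{\pi^2p}{32}.
\end{equation}
The last step uses $\ln(1+1/p)\ge2/(2p+1)$.

\subsection*{D. Proof of Result 3}

We use two published inequalities.

(i) For independent uniform phases $\theta_j$ and complex numbers $c_j$~\cite{sawa},
\begin{equation}
\mathbb E\,\Big|\sum_jc_je^{i\theta_j}\Big|\ge\frac{\sqrt\pi}2\Big(\sum_j|c_j|^2\Big)^{1/2}.
\end{equation}

(ii) An $L$-Lipschitz function of independent standard normal variables falls more than $\delta$ below its mean with probability at most $e^{-\delta^2/2L^2}$~\cite{ledoux}.

Let $\Pi$ replace a field by its average on each cell. Taking suprema over unit vectors $\psi\in S$, define
\begin{equation}
\alpha=\sup_\psi\|\psi-\Pi\psi\|,\qquad
\beta^2=\sup_{\psi,j}\int_{{\rm cell}\ j}|\psi|^2 .
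\end{equation}

\emph{One state.} Fix $\psi$, and let $c_j=\Delta^{-1}\int_{{\rm cell}\ j}\psi$. Then $\sum_j|c_j|^2\ge1-\alpha^2$ and $|c_j|\le\beta$. In the far field,
\begin{equation}
U\Pi\psi(\mathbf k)=\hat u(\mathbf k)\sum_jc_je^{i\theta_j}e^{-i\mathbf k\cdot\mathbf r_j}.
\end{equation}
Applying (i) at each $\mathbf k$ and integrating against $|g|$ gives
\begin{equation}
\mathbb E\,J(\Pi\psi)\ge\frac{\sqrt\pi}2\,\Omega\sqrt{1-\alpha^2}\ge\frac{\sqrt\pi}2\,\Omega-\alpha .
\end{equation}

The fields of different cells are orthogonal. Changing the offsets from $\theta$ to $\theta'$ therefore changes $U\Pi\psi$ in norm, and hence $J(\Pi\psi)$, by at most $\beta\|\theta-\theta'\|_2$. Write $\theta_j=2\pi F(z_j)$, with $z_j$ standard normal and $F$ its distribution function. Then $J(\Pi\psi)$ is $\sqrt{2\pi}\beta$-Lipschitz in $z$. Since $J(\psi)\ge J(\Pi\psi)-\alpha$, inequality (ii) gives
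\begin{equation}
\Pr\Big[J(\psi)<\frac{\sqrt\pi}2\Omega-2\alpha-\delta\Big]\le e^{-\delta^2/4\pi\beta^2}.
\end{equation}
Both inequalities extend to infinitely many cells, because discarding cells changes $J$ by at most the $\ell^2$ norm of the discarded $c_j$, uniformly in $\theta$.

\emph{All states.} The unit sphere of $S$ has a $\delta$-net with at most $(3/\delta)^{2d}$ points, and $J$ is 1-Lipschitz. A union bound gives
\begin{equation}
\min_{\|\psi\|=1}J(\psi)\ge\frac{\sqrt\pi}2\Omega-2\alpha-2\delta ,
\label{eq:net}
\end{equation}
except with probability $(3/\delta)^{2d}e^{-\delta^2/4\pi\beta^2}$.

As $\Delta\to0$, $\Pi$ tends strongly to the identity, so $\alpha\to0$ on the finite-dimensional space $S$. Also $\beta\to0$, because $|\psi|^2\le\sum_i|\phi_i|^2$, which is integrable. Equations~(\ref{eq:worst}) and (\ref{eq:net}), together with Part E, prove the first claim.

\emph{LG modes.} On the space of orders up to $N$ we have $-\nabla^2+r^2\le2N$, so $\|\nabla\psi\|^2\le2N$. The Poincar\'e inequality on a square gives $\alpha\le\Delta\sqrt{2N}/\pi$. Mehler's formula with parameter $\rho=1-1/N$ gives
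\begin{equation}
|\psi|^2\le\sum_{m+n<N}h_m(x)^2h_n(y)^2\le\frac{\rho^{1-N}}{\pi(1-\rho^2)}\le\frac{eN}{\pi},
\end{equation}
so $\beta^2\le N\Delta^2$. Under Eq.~(\ref{eq:cell}), the failure probability is at most $\zeta$ and $\alpha\le\delta/2$. This proves Eq.~(\ref{eq:plate}).

\subsection*{E. Matching the cells to the fibre}

We may set $\Delta=1$. For flat cells, let $g$ be the far field of $G=\sqrt{8/\pi}\,e^{-4r^2}$, centred on a cell. By Parseval's theorem,
\begin{equation}
\Omega\ge\int_{\rm cell}G=\sqrt{\pi/2}\,\erf(1)^2>0.89 .
\end{equation}

For curved cells we use geometrical beam shaping~\cite{shaping}. Let $\nu$ be the standard normal density and $\nu_R$ its normalized restriction to $[-R,R]$. Define a smooth function $\chi_1$ on $[0,1]$ by $\int_{-R}^{\chi_1'(x)}\nu_R=x$, so that $\chi_1''=1/\nu_R(\chi_1')>0$. Take $\chi=\Lambda[\chi_1(x)+\chi_1(y)]$, and let $g$ be the product over both axes of the Gaussians $\sqrt{\nu(k/\Lambda)/\Lambda}$.

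Let $\hat u_1$ be the far field of a cell along one axis. For $|v|<R$, the phase $\chi_1(x)-vx$ has exactly one stationary point, which is interior and nondegenerate. The method of stationary phase gives $\sqrt\Lambda\,|\hat u_1(\Lambda v)|\to\sqrt{\nu_R(v)}$ as $\Lambda\to\infty$. By Fatou's lemma on each axis,
\begin{equation}
\liminf_{\Lambda\to\infty}\Omega\ge\Big(\int_{-R}^R\sqrt{\nu\,\nu_R}\Big)^2=\int_{-R}^R\nu .
\end{equation}
The right-hand side tends to one as $R\to\infty$.

\end{document}
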